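# On conformally mass-minimizing cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang proved that a connected smooth submanifold with nonzero real homology class is homologically mass-minimizing for some metric in each conformal class. We extend this to cycles with arbitrary singularities, in every codimension, with real, integer or mod $p$ coefficients. When the regular part is connected, such a metric exists exactly when the class is nonzero and the cycle minimizes in a neighborhood of its singular set for some conformal metric. Local calibration pairs also extend conformally. For generic immersions of half dimension, the criterion reduces to an angle inequality at each double point. Finally, minimality near each singular point separately does not suffice: in every dimension at least three and codimension at least two, some immersed submanifolds have this property and a nonzero class, but are homologically minimizing for no smooth metric.

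**Contents.** 1. Introduction. 2. Preliminaries. 3. General case. 4. Immersed case.

## 1. Introduction

A closed form of comass at most one that restricts to the volume form of a submanifold certifies that the submanifold has least mass in its homology class [HL]. The form and the metric together are called a calibration pair. We study the inverse problem: given a cycle in $(X,g)$, is it homologically mass-minimizing for some smooth metric conformal to $g$? If so, we call it *conformally minimizing*.

For a compact connected oriented smooth submanifold with nonzero real class, Tasaki [Ta] found a metric making it minimizing. Zhang [Z1, Theorem 3.7] found one in every conformal class. He also extended calibration pairs given near a singular set [Z1, Theorem 4.6, Corollaries 4.8 and 4.9]. That extension is conformal only for hypersurfaces with an isolated singularity, and for general singular sets it assumes a cohomological surjectivity condition. The later constructions in [Z2, Z3] also leave the conformal class. Recently Liu [Liu] glued without calibrations, realizing regular cylindrical minimizing cones mod 2 in specially built metrics.

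Our main result, Theorem 3.7, holds for real, integer and mod $p$ coefficients in any manifold.

> *A singular submanifold with connected regular part is conformally minimizing if and only if its class is nonzero and it is minimizing in a neighborhood of its singular set for some conformal metric.*

No calibration and no structure of the singular set are assumed. Zhang's theorem is the case of real coefficients and empty singular set. Theorem 3.6 allows several components and multiplicities, and it characterizes all conformally minimizing integral and mod 2 cycles. Theorem 3.9 extends calibration pairs conformally in every codimension, without the surjectivity condition.

Area-nonincreasing maps are used for gluing in [Liu]. Enlarging the metric away from the cycle, and the factor $1+C\operatorname{dist}^2$, appear in [Z1, Z2]. The new point is Lemma 3.1, which passes from the identity to the normal projection at a cost that a conformal factor can pay.

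The second part concerns immersions. Theorem 4.1 settles the problem for generic immersions $M^m\to X^{2m}$. We then ask whether it is enough to be minimizing near each singular *point*. For integral $m$-cycles in $X^n$ this is true when $m\le2$ or $m=n-1\le7$ (Corollary 3.8). Theorem 4.4 disproves it for all $3\le m\le n-2$, even if arbitrary smooth changes of metric are allowed. For hypersurfaces with $n\ge9$ we leave this pointwise question open.

## 2. Preliminaries

Throughout, $X^n$ is a smooth manifold without boundary, not necessarily compact, and $1\le m<n$. All metrics are smooth. The group $G$ is $\mathbb R$, $\mathbb Z$ or $\mathbb Z_p$ with its usual norm. A *chain* is a compactly supported flat $G$-chain of finite mass and finite boundary mass [F1, Fl]. For $\mathbb R$ and $\mathbb Z$ these are the normal and the integral currents. Chains compute $H_*(X;G)$. We write $\mathbf M$ for mass, $\|R\|$ for the mass measure, and $\|\phi\|^*$ for pointwise comass.

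**Definition 2.1.** A cycle $T$ is *minimizing near* a compact set $K$ if there is an open $U\supset K$ such that $\mathbf M(T)\le\mathbf M(T+\partial Q)$ for all chains $Q$ supported in $U$.

**Definition 2.2.** A *singular submanifold* $(S,\Sigma)$ is a pair of compact sets $\Sigma\subset S$ such that $\mathcal H^m(\Sigma)=0$ and $M=S-\Sigma$ is an embedded $m$-submanifold of finite volume, dense in $S$. We require that $M$ have finitely many components $M_1,\dots,M_k$, oriented unless $G=\mathbb Z_2$, and that each $[[M_i]]$ be a cycle. For $a\in G^k$, put $T_a=\sum a_i[[M_i]]$.

**Remark 2.3.** Every nonzero homologically minimizing integral or mod 2 cycle has the form $T_a$. Indeed, its singular set has dimension at most $m-2$ [Al, F2], so each component of its regular set is a cycle. Each is stationary, and the monotonicity formula bounds their number.

A *coflat calibration* is an $m$-form $\phi$ that is smooth, closed and of comass at most one outside a closed set $S_\phi$ with $\mathcal H^m(S_\phi)=0$. A current calibrated by such a form is minimizing among real currents [HL, Theorem II.4.9].

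We use the constancy and slicing theorems, and two consequences of the deformation theorem [F1, 4.2.9], [Wh]. For a compact smooth domain $D$ there are $C,\epsilon>0$ such that:

* **(I)** a chain $B$ that bounds in $D$ bounds a chain in $D$ of mass at most $C\,\mathbf M(B)$;
* **(II)** if $G$ is discrete, every $m$-cycle in $D$ of mass less than $\epsilon$ bounds in $D$.

To see these, realize $D$ as a Lipschitz retract of a finite cubical complex and deform into its skeleton. There (II) follows from discreteness. Property (I) follows from a linear right inverse of $\partial$ on the cellular boundaries, or from finiteness when $G=\mathbb Z_p$.

Near a submanifold $M$, write points as $\exp_xv$ with $v$ normal. The normal connection splits a tangent vector of the normal bundle as $(a,b)\in T_xM\oplus N_xM$. Let $A_v$ be the shape operator and $H$ the mean curvature vector, so that $\operatorname{tr}A_v=\langle H,v\rangle$. By the Jacobi equation, $d\exp(a,b)$ is the parallel translate of

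$$a-A_va+b+O(|v|^2)(|a|+|b|).\tag{2.1}$$

## 3. General case

### 3.1. Three lemmas

**Lemma 3.1.** Let $S,K$ be compact sets such that $M=S-K$ is an embedded $m$-submanifold. Suppose $U\supset K$ is open and $M\cap U$ is minimal. Then there are an open $N\supset S\cup K$, a smooth map $F:N\to N$ homotopic to the identity, and a smooth function $w>0$ on $N$ such that:

1. $F=\mathrm{id}$ and $w=1$ on $S$ and near $K$, and $F^{-1}(K)=K$;
2. every point of $N$ has a neighborhood that $F$ maps into $U$ or into $M$;
3. $|F_*\xi|\le w|\xi|$ for every simple $m$-vector $\xi$.

The set $N$ can be taken inside any given neighborhood of $S\cup U$.

**Proof.** Choose a smooth $\tau:X\to[0,5]$ equal to $0$ near $K$ and to $5$ outside a compact subset of $U$. Put
$$N=\{\tau<1\}\cup\{\operatorname{dist}(\cdot,S)<\epsilon\}.$$
For small $\epsilon$, each point of the second set with $\tau>\frac12$ is uniquely $\exp_xv$, where $x\in M$ is its nearest point in $S$. We may assume that $\tau$ varies by less than $\frac14$ along this normal segment.

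Let $\vartheta\in[0,\frac\pi2]$ and $\zeta\in[0,1]$ be smooth functions of $\tau(x)$. Take $\vartheta=0$ for $\tau\le3$ and $\vartheta=\frac\pi2$ for $\tau\ge4$. Take $\zeta=0$ for $\tau\le2$ and $\zeta=1$ for $\tau\ge3$. With $\chi=\cos\vartheta$, define
$$F(\exp_xv)=\exp_x(\chi v),\qquad w=\exp\big(\langle H,v\rangle+C_0\zeta|v|^2\big),$$
and set $F=\mathrm{id}$, $w=1$ on $\{\tau<1\}$. The definitions agree because $H=0$ in $U$. Only (3) needs proof, and only where $\tau(x)\ge3$.

Put $s=\sin\vartheta$, so that $|d\chi|\le Cs$ and $1-\chi\le s^2$. We have $dF(a,b)=(a,\chi b+d\chi(a)v)$. By (2.1), the form $h=F^*g-g$ takes on a unit vector $(a,b)$ the value
$$-s^2|b|^2+2(1-\chi)\langle A_va,a\rangle+2\chi\,d\chi(a)\langle b,v\rangle+O(|v|^2).$$

Let $(a_i,b_i)$ be an orthonormal basis of the plane of $\xi$, and put $\beta^2=\sum|b_i|^2$. The Gram matrix of the $m$ vectors $a_i\in T_xM$ is $I+O(\beta^2+|v|)$. So is $\sum a_i\otimes a_i$, which has the same eigenvalues. Hence
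$$\operatorname{tr}_\xi h\le2(1-\chi)\langle H,v\rangle-s^2\beta^2+Cs\beta|v|+C|v|^2\le2\langle H,v\rangle+C'|v|^2,$$
where we used $\chi H=0$. The arithmetic-geometric mean inequality gives $|F_*\xi|^2\le e^{\operatorname{tr}_\xi h}|\xi|^2$. Take $C_0=C'/2$. ∎

**Lemma 3.2.** Let $W$ be a compact subset of the interior of a compact smooth domain $D$. Every $m$-cycle $R$ is a sum of cycles $R'+R''$ with
$$\operatorname{spt}R'\subset D,\qquad \mathbf M(R'')\le C(W,D)\,\|R\|(X-W).$$

**Proof.** If $W$ is empty, take $R'=0$. Otherwise, slice by the distance to $W$. This gives a restriction $R_0$ of $R$ to a set between $W$ and $D$ with $\mathbf M(\partial R_0)\le C\|R\|(X-W)$. By (I), $\partial R_0=\partial P$ for some $P$ in $D$ with $\mathbf M(P)\le C\,\mathbf M(\partial R_0)$. Take $R'=R_0-P$. ∎

**Lemma 3.3.** If $G$ is discrete, there is a continuous $\kappa\ge1$ on $X$ such that every $m$-cycle $R$ with $\int\kappa\,d\|R\|<1$ bounds.

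**Proof.** Exhaust $X$ by compact smooth domains $D_j$ with $D_0=\emptyset$ and $D_{j-1}\subset\operatorname{int}D_j$. Let $R_j$ be the cycle $R'$ of Lemma 3.2 for $(D_{j-1},D_j)$. Then $R_1=0$, and $R_j=R$ for large $j$. The cycle $R_{j+1}-R_j$ lies in $D_{j+1}$ and has mass at most $C_j\|R\|(X-D_{j-1})$. By (II), it bounds if $\kappa$ exceeds a suitable constant on $X-D_{j-1}$. These requirements on $\kappa$ are locally finite. ∎

### 3.2. Gluing of metrics

**Theorem 3.4.** Let $T$ be an $m$-cycle whose support $S$ is an embedded $m$-submanifold outside a compact set $K$. Suppose that, for some open $U\supset K$, it has least mass among the cycles of its class supported in $S\cup U$. Then $T$ is homologically minimizing for a conformal metric $\hat g$ that equals $g$ on $S$ and near $K$.

**Proof.** Shrink $U$ to be relatively compact. The hypothesis makes $(S-K)\cap U$ minimal, so Lemma 3.1 gives $N,F,w$. Choose a compact neighborhood $W$ of $S\cup K$ and a compact smooth domain $D\subset N$ with $W\subset\operatorname{int}D$.

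If $G$ is discrete, take $\kappa$ from Lemma 3.3. If $G=\mathbb R$, the classes of cycles supported in $S\cup U$ form a finite-dimensional subspace of $H_m(X;\mathbb R)$. Choose such cycles $Z_j$ representing a basis, and closed forms $\omega_j$ on $X$ with $Z_i(\omega_j)=\delta_{ij}$. In this case put $\kappa=1+\sum\|\omega_j\|^*$.

Given a large $\Lambda$, choose a smooth $\hat w>0$ with
$$\hat w=w\text{ near }S\cup K,\qquad \hat w\ge w\text{ on }W,\qquad \hat w\ge\Lambda\kappa\text{ on }X-W.$$
Set $\hat g=\hat w^{2/m}g$. The constants $C$ below do not depend on $\Lambda$.

Suppose $[R]=[T]$ and $\mathbf M_{\hat g}(R)<\mathbf M(T)$. Put $\mu=\int_{X-W}\kappa\,d\|R\|$, so that $\mu\le\mathbf M(T)/\Lambda$. Write $R=R'+R''$ by Lemma 3.2. Since $R''=R$ outside $D$, we have $\int\kappa\,d\|R''\|\le C\mu$. The cycle $Y=F_\#R'$ is supported in $S\cup U$, has class $[T]-[R'']$, and satisfies
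$$\mathbf M(Y)\le\int_Ww\,d\|R\|+C\mu\le\mathbf M_{\hat g}(R)-(\Lambda-C)\mu.$$

If $G$ is discrete and $\Lambda$ is large, then $R''$ bounds, and $Y$ contradicts the hypothesis. If $G=\mathbb R$, then $Y+\sum R''(\omega_j)Z_j$ has class $[T]$ and mass at most $\mathbf M(Y)+C\mu$. For large $\Lambda$ this is again a contradiction. ∎

### 3.3. Some results

Let $(S,\Sigma)$ be a singular submanifold.

**Lemma 3.5.** Every open $U\supset\Sigma$ contains an open $V\supset\Sigma$ such that each $m$-cycle supported in $S\cup V$ equals $T_a+\partial Q$, with $a\in G^k$ and $\operatorname{spt}Q\subset U$.

**Proof.** Triangulate $U$ smoothly. In the simplices of dimension $n,n-1,\dots,m$ in turn, project radially from an interior point outside the current image of $\Sigma$. Such points exist because that image stays compact and $\mathcal H^m$-null. This deforms a neighborhood $V_1$ of $\Sigma$ into the $(m-1)$-skeleton. So $H_m(V_1;G)\to H_m(U;G)$ is zero.

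Choose nonempty compact connected sets $K_i\subset M_i$ containing the compact sets $M_i-V_1$. Take a neighborhood $V$ of $\Sigma$ with $\overline V\subset V_1-\bigcup K_i$. By the constancy theorem, a cycle $R$ supported in $S\cup V$ equals $a_i[[M_i]]$ near $K_i$. Thus $R-T_a$ is supported in $V_1$, and it bounds in $U$. ∎

**Theorem 3.6.** Let $T=T_\theta$ with all $\theta_i\ne0$, and let $\mathcal A=\{a\in G^k:[T_a]=[T]\}$. Then $T$ is conformally minimizing if and only if there are numbers $\lambda_i>0$ and a conformal metric $g'$ such that:

1. $\theta$ minimizes $L(a)=\sum\lambda_i|a_i|$ on $\mathcal A$;
2. for each minimizer $a$ of $L$ on $\mathcal A$, the cycle $T_a$ is $g'$-minimizing near $\Sigma$.

If $G=\mathbb R$ and the orientations are chosen so that $\theta_i>0$, then (2) is needed only for $a=\theta$. In that case (1) can be achieved exactly when no convex combination of the $[M_i]$ vanishes.

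**Proof.** For necessity, let $g'$ be a conformal metric for which $T$ is minimizing, and take $\lambda_i=\operatorname{vol}_{g'}M_i$.

For sufficiency, multiply the $\lambda_i$ by a large common constant. Then change $g'$ conformally near one point of each $M_i$ so that $\operatorname{vol}M_i=\lambda_i$. By Lemma 3.5 and Theorem 3.4, it is enough to find an open $U\supset\Sigma$ with

$$\mathbf M(T_a+\partial Q)\ge\mathbf M(T)\qquad(a\in\mathcal A,\ \operatorname{spt}Q\subset U).\tag{3.1}$$

Suppose $G$ is discrete. Then $L$ has finitely many minimizers on $\mathcal A$, and $L\ge(1+\delta)L(\theta)$ on the rest of $\mathcal A$ for some $\delta>0$. For small $U$, condition (2) gives (3.1) for the minimizers. If also $\operatorname{vol}(M_i-U)\ge\lambda_i/(1+\delta)$, the mass outside $U$ gives (3.1) for every other $a$.

Suppose $G=\mathbb R$ and $\theta_i>0$. Condition (1) says that $\ell(a)=\sum\lambda_ia_i$ is constant on the affine space $\mathcal A$. Equivalently, the $\lambda_i$ are the values of a linear functional on the classes $[M_i]$. By separation, positive such values exist exactly when $0$ is outside their convex hull.

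Now let $T$ be minimizing in $U$. For $a\in\mathcal A$ and small $t>0$,
$$\mathbf M(T)\le\mathbf M(T+t\partial Q)\le\mathbf M(T_{\theta-ta})+t\,\mathbf M(T_a+\partial Q).$$
Since $\mathbf M(T_{\theta-ta})=\ell(\theta-ta)=(1-t)\mathbf M(T)$, this proves (3.1). ∎

**Theorem 3.7.** Suppose $M=S-\Sigma$ is connected, and let $T=[[M]]$. The following are equivalent.

* (a) $T$ is conformally minimizing.
* (b) $[T]\ne0$ in $H_m(X;G)$, and $T$ is minimizing near $\Sigma$ for some conformal metric $g'$.

The metric in (a) can be chosen equal to $g'$ on $S$ and near $\Sigma$. Alternatively, it can be chosen so that $T$ is the only minimizer in its class, up to sign.

**Proof.** Clearly (a) implies (b). Under (b) we have $0\notin\mathcal A$. So $1$ minimizes $|a|$ on $\mathcal A$, and the only other possible minimizer is $-1$. Theorem 3.6 applies with $\lambda_1=\operatorname{vol}_{g'}M$, and no preliminary change of $g'$ is needed.

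For uniqueness, multiply the resulting metric by $1+\psi$, where $\psi\ge0$ is smooth and vanishes exactly on $S$. Every minimizer is then supported in $S$. By constancy and $\mathcal H^m(\Sigma)=0$, it equals $aT$, and $|a|=1$. ∎

**Corollary 3.8.** Let $M$ be connected and $G=\mathbb Z$ or $\mathbb R$. Suppose $m\le2$ or $m=n-1\le7$. Then $T=[[M]]$ is conformally minimizing if and only if $[T]\ne0$ and, near each point of $\Sigma$, it is minimizing for some conformal metric, which may depend on the point.

**Proof.** By [Ch, DSS, F2], the local hypothesis leaves only finitely many actual singular points. Take these as $\Sigma$, combine the metrics on disjoint balls about them, and apply Theorem 3.7. ∎

### 3.4. Gluing of forms

**Theorem 3.9.** Let $G=\mathbb R$, and suppose that no convex combination of the $[M_i]$ vanishes. Suppose $M$ is calibrated in an open $U\supset\Sigma$ by a coflat calibration $\phi$ with $S_\phi\subset\Sigma$. Then $M$ has a calibration pair $(\Phi,\hat g)$ on $X$ such that $\hat g$ is conformal to $g$, $S_\Phi=S_\phi$, and $(\Phi,\hat g)=(\phi,g)$ near $\Sigma$. In particular, $\Phi$ is smooth if $\phi$ is.

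**Proof.** Choose a closed form $\omega$ on $X$ with positive integrals over the $M_i$. After scaling $\omega$, changing $g$ conformally away from $\Sigma$ and shrinking $U$, we may assume $\int_{M_i}\omega=\operatorname{vol}M_i$.

Apply Lemma 3.1 with $K=\Sigma$. By its property (2), the forms $F^*\phi$ and $F^*\mathrm{vol}_M$ combine to a smooth closed form $\Phi_0$ on $N-S_\phi$. It satisfies $\|\Phi_0\|^*\le w$ and $\Phi_0|_M=\mathrm{vol}_M$. Since $\Phi_0$ is locally bounded and $\mathcal H^{n-1}(S_\phi)=0$, it is weakly closed on $N$. By regularization and dominated convergence, its cohomology class takes the value $\operatorname{vol}M_i$ on $[M_i]$.

Take $V$ from Lemma 3.5 for $U\cap N$, and apply Lemma 3.1 again with $V$ in place of $U$. This gives a neighborhood $N_1\subset N$ of $S$ in which every cycle is homologous, within $N$, to some $T_a$. Hence $\Phi_0-\omega$ has zero class in $N_1$. It therefore equals $d\psi$ for a smooth $\psi$ on $N_1-S_\phi$.

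Let $\eta\in C_c^\infty(N_1)$ equal $1$ near $S$, and set $\Phi=\omega+d(\eta\psi)$. Take $\hat g=\hat w^{2/m}g$, where $\hat w>0$ is smooth, equals $w$ near $S$, and is at least $\|\Phi\|_g^*$ everywhere. ∎

## 4. Immersed case

In this section $G=\mathbb Z$ or $\mathbb R$. Suppose finitely many sheets pass through the origin, with tangent planes meeting pairwise only at $0$. *Conical cutoffs* for them are smooth functions $0\le\rho_i\le1$ on the punctured space, homogeneous of degree zero and with disjoint supports, such that $\rho_i=1$ on an open cone about the $i$-th plane.

### 4.1. Double points

Two transverse oriented $m$-planes $P_1,P_2\subset\mathbb R^{2m}$ have, in a suitable orthonormal basis, the unit $m$-vectors
$$\xi_1=e_1\wedge\dots\wedge e_m,\qquad \xi_2=\bigwedge_j(\cos\beta_j\,e_j+\sin\beta_j\,e_{m+j}),$$
where $0<\beta_1\le\dots\le\beta_m\le\pi-\beta_{m-1}$. These angles are conformally invariant. If $\beta_m\le\beta_1+\dots+\beta_{m-1}$, a constant form calibrates both planes (Nance [Na]). Otherwise their sum is not area-minimizing (Lawlor [La1]).

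Call a transverse double point *generic* if the numbers $\cos^2\beta_j$ are distinct and nonzero, and $\beta_m\ne\beta_1+\dots+\beta_{m-1}$.

**Theorem 4.1.** Let $S\subset X^{2m}$, $m\ge2$, be an immersed closed connected oriented $m$-manifold whose self-intersections are generic double points. Then $S$ is conformally minimizing if and only if $[S]\ne0$ in $H_m(X;G)$ and
$$\beta_m<\beta_1+\dots+\beta_{m-1}$$
at every double point.

**Proof.** Tangent cones of minimizers are minimizing [F1, 5.4.3], which gives necessity. For sufficiency, by Theorem 3.7, we need only calibrate $S$ near each double point for a conformal metric. The strict inequality forces $m\ge3$. Choose coordinates $z=(x,y)$ in which the sheets are $S_1=\{y=0\}$ and $S_2=\{x=0\}$, with their coordinate orientations. Let $\rho_1,\rho_2$ be conical cutoffs.

*Step 1: making both sheets minimal.* The sheet $S_i$ is minimal for $e^{2f/m}g$ when $(\nabla f)^\perp=H_i$ on it. To solve both equations in formal power series, it suffices to show the following for each $k\ge1$. The map
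$$f_k\mapsto\big((\nabla f_k)^\perp|_{P_1},\ (\nabla f_k)^\perp|_{P_2}\big),$$
computed with $g(0)$, takes homogeneous polynomials of degree $k$ onto pairs of homogeneous normal fields of degree $k-1$.

* For $k=1$, it is injective between spaces of dimension $2m$.
* For $k\ge3$, the polynomials $\sum y_jh_j(x)$ give arbitrary fields on $P_1$ and have zero gradient on $P_2$. The same holds with $x$ and $y$ exchanged.
* For $k=2$, the kernel consists of the symmetric operators commuting with both orthogonal projections $\pi_1,\pi_2$. Such an operator preserves the eigenspaces $\operatorname{span}(e_j,e_{m+j})$ of $(\pi_1-\pi_2)^2$, whose eigenvalues $\sin^2\beta_j$ are distinct. On each it has two distinct nonorthogonal eigenlines, so it is scalar there. The rank is therefore $m(2m+1)-m=2m^2$, as required.

Borel's theorem now gives a smooth $f$ for which the errors $\mathcal E_i=H_i-(\nabla f)^\perp$ vanish to infinite order at $0$. Adding the smooth function $\sum\rho_i\langle\mathcal E_i,v_i\rangle$, written in normal coordinates about the $S_i$, removes them. So we may assume that both sheets are minimal.

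*Step 2: a nondegenerate constant calibration.* Let $\xi$ range over the simple $m$-vectors of unit length for $g(0)$, and put $\delta(\xi)=\operatorname{dist}(\xi,\{\xi_1,\xi_2\})$. The forms $h=\pm\epsilon(dx_i\otimes dy_j+dy_j\otimes dx_i)$ vanish on both planes. For small $\epsilon$ the angle inequality persists for $g(0)+h$. Nance's theorem gives constant forms $\phi_h$ with $\phi_h(\xi_1)=\phi_h(\xi_2)=1$ and $\phi_h(\xi)\le|\xi|_{g(0)+h}$.

Let $p_i,q_j$ be the restrictions of $dx_i,dy_j$ to the plane of $\xi$. The two possibly nonzero eigenvalues of $h$ on that plane have sum $\pm2\epsilon\langle p_i,q_j\rangle$ and difference $2\epsilon|p_i||q_j|$. Hence
$$|\xi|_{g(0)+h}\le1\pm\epsilon\langle p_i,q_j\rangle-c|p_i|^2|q_j|^2.$$
Let $\phi$ be the average of the $\phi_h$ over $i,j$ and both signs. The sum $\sum|q_j|^2$ is comparable to $\operatorname{dist}(\xi,\pm\xi_1)^2$, and $\sum|p_i|^2$ is comparable to $\operatorname{dist}(\xi,\pm\xi_2)^2$. Since $\phi(-\xi_i)=-1$, we obtain

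$$\phi(\xi_1)=\phi(\xi_2)=1,\qquad\phi(\xi)\le1-c\,\delta(\xi)^2.\tag{4.1}$$

*Step 3: the calibration.* Let $\nu_i$ be the pullback of the volume form of $S_i$ by normal projection. Write $\nu_i-\nu_i(0)=d\mu_i$ with $\mu_i=O(|z|^2)$, and put
$$\Phi_0=\phi+\sum d(\rho_i\mu_i)=\phi+O(|z|).$$

On a cone about $S_1$, this equals the smooth form $\nu_1+\phi-\nu_1(0)$. Since $\phi$ is maximal at $\xi_1$, each term of $\phi-\nu_1(0)$ contains at least two of the $dy_j$. By minimality and (2.1), $\nu_1$ is simple of comass $1+O(|y|^2)$. So the value of this smooth form on $\xi/|\xi|_{g(z)}$ equals $1$ and is critical along $\{y=0,\ \xi=\xi_1\}$. Its Hessian in $\xi$ is negative definite for small $z$, by (4.1). Thus, for $\xi$ near $\xi_1$,

$$\frac{\Phi_0(\xi)}{|\xi|_{g(z)}}\le1-c\delta^2+C|z|\,\frac{|y|^2}{|z|^2}.\tag{4.2}$$

Outside that cone $|y|\ge c|z|$, and (4.2) follows directly from (4.1).

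We absorb the last term with a homogeneous correction, in the spirit of [La2]. Let $\sigma_x$ be the contraction of $dx_1\wedge\dots\wedge dx_m$ with $\sum x_j\partial_{x_j}$, and define $\sigma_y$ likewise. Put
$$\Psi=d\Big(\frac{|y|^2}{|z|^2}\sigma_x\Big)+d\Big(\frac{|x|^2}{|z|^2}\sigma_y\Big),$$
where $|z|^2=|x|^2+|y|^2$. The first summand is $O(|y|/|z|)$. Its value on $\xi_1$ is a positive constant times $(m-2|x|^2/|z|^2)|y|^2/|z|^2$. The second summand is bounded, and each of its terms contains at least $m-1\ge2$ of the $dy_j$. So, near $\xi_1$,
$$\Psi(\xi)\ge c|y|^2/|z|^2-C\delta^2.$$

Symmetric estimates hold near $\xi_2$, and away from $\xi_1,\xi_2$ inequality (4.1) leaves a fixed margin. Choose first $\eta>0$ small and then a small ball. There $\Phi_0-\eta\Psi$ has comass at most one and restricts to the volume form on both sheets. It is a coflat calibration, singular only at $0$. ∎

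### 4.2. Two lemmas

Near the origin of $\mathbb C^2=\{z=(x,y)\}$, consider the metric
$$g_0=(1-|z|^2)|dz|^2.$$
A germ of a $g_0$-minimal surface at $0$ is *admissible* if it agrees to second order with a complex curve. We orient it accordingly. Complex lines through $0$ are admissible, and $U(2)$ preserves admissibility. Fix $m\ge3$, and let $\mathbb T$ be a flat $(m-2)$-torus with coordinates $t$.

**Lemma 4.2.** Let $\Gamma$ be a finite sum of admissible discs $\Delta_i$ with distinct tangent lines. Near each point of $\{0\}\times\mathbb T$, the current $\Gamma\times\mathbb T$ has a coflat calibration for $g_0+dt^2$.

**Proof.** In normal coordinates about $\Delta_i$, let $\lambda_i(a,b)=\frac12dA^\perp(v,b)$, where $dA^\perp$ is the normal area form. Put $\omega_i=\pi_i^*dA+d\lambda_i$, where $\pi_i$ is the normal projection.

The form $d\lambda_i$ is the vertical area form plus a curvature term of size $O(|v|^2)$. Minimality gives $\det(I-A_v)=1+O(|v|^2)$. So, by (2.1), $\omega_i$ is the parallel translate of $dA+dA^\perp$ up to $O(|v|^2)$. In particular,
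$$\|\omega_i\|^*\le1+C\operatorname{dist}(\cdot,\Delta_i)^2.$$

The Christoffel symbols of $g_0$ are $O(|z|)$, and the tangent planes of $\Delta_i$ are within $O(|z|^2)$ of complex lines. Hence $\omega_i=\omega_0+O(|z|^2)$, where $\omega_0$ is the standard Kähler form. Write $\omega_i-\omega_0=d\mu_i$ with $\mu_i=O(|z|^3)$. With conical cutoffs $\rho_i$, set
$$\omega=\omega_0+\sum d(\rho_i\mu_i),\qquad\psi=\Lambda\Big(\sum\rho_i\operatorname{dist}(\cdot,\Delta_i)^2+\big(1-\sum\rho_i\big)|z|^2\Big).$$

On a cone about $\Delta_i$ we have $\omega=\omega_i$ and $\psi=\Lambda\operatorname{dist}(\cdot,\Delta_i)^2$. Outside these cones, $\psi\ge c\Lambda|z|^2$, $d\psi=O(|z|)$ and $\omega=\omega_0+O(|z|^2)$. So for a large fixed $\Lambda$,
$$\|\omega\|^*\le1+\psi,\qquad|d\psi|^2\le C\psi.$$

We may work near $t=0$. For small $z$ and $t_1$, the function $f=t_1(1-2\psi)$ satisfies
$$|df|^2=(1-2\psi)^2+4t_1^2|d\psi|^2\le(1-\psi)^2.$$
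For a one-form $\alpha$ one always has $\|\alpha\wedge\phi\|^*\le|\alpha|\,\|\phi\|^*$. Therefore the closed form
$$\omega\wedge df\wedge dt_2\wedge\dots\wedge dt_{m-2}$$
has comass at most $1-\psi^2$. It calibrates $\Gamma\times\mathbb T$ and is smooth off $\{z=0\}$. ∎

The next lemma says that finitely many discs can test every differential equation of bounded degree. For a graph $y=u(x)$, with $x=x_1+ix_2$, denote derivatives by subscripts and put $Ju=(u_1,u_2,u_{11},u_{12})\in\mathbb R^8$.

**Lemma 4.3.** Given $d$ and $k_0$, there are finitely many admissible graphs, with tangent lines distinct from one another and from both axes, that have the following property.

Let $k\le k_0$, and let $E(z,J)$ be a polynomial of degree at most $d$ in $J\in\mathbb R^8$, with coefficients smooth in $z$. Suppose $E((x,u),Ju)=O(|x|^k)$ on each of these graphs. Then, for every $\alpha\in\mathbb C$, the coefficients of $E$ at $z=(s,\alpha s)$ are $O(s^{k-3d})$ as $s\downarrow0$.

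The same graphs have this property after any rotation of the coordinate $x$.

**Proof.** Let $\mathcal P$ be the space of functions on admissible graphs given by polynomials of degree at most $d+k_0$ in the $(k_0+1)$-jet at $0$. It is finite-dimensional and invariant under rotations of $x$. So evaluation at some finite set of graphs is injective on $\mathcal P$. Injectivity survives moving each graph by an element of $U(2)$ near the identity, and this arranges the condition on tangent lines.

The Taylor coefficients of $E((x,u),Ju)$ of order less than $k$ belong to $\mathcal P$. They therefore vanish for *every* admissible graph.

Let $p,q$ be complex polynomials with $p(0)=q(0)=q'(0)=0$. The Cauchy–Kovalevskaya theorem gives a $g_0$-minimal graph with
$$u(\sigma,0)=p(\sigma),\qquad u_2(\sigma,0)=ip'(\sigma)+q(\sigma).$$
At $0$ we have $u_2=iu_1$ and $u_{12}=iu_{11}$, and the minimal surface system gives $u_{22}=-u_{11}$. So this graph is admissible. Consequently

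$$\big|E\big((\sigma,p),\ p',\ ip'+q,\ p'',\ ip''+q'\big)\big|\le C|\sigma|^k.\tag{4.3}$$

The left side involves only $p$ and $q$. By Taylor's theorem, the estimate is uniform for small $\sigma$ over cubics with bounded coefficients.

For small $s>0$ and $|c_j|\le1$, take
$$p=\alpha\sigma+\sigma(\sigma-s)\big(c_1+c_2(\sigma-s)\big),\qquad q=\sigma^2\big(c_3+c_4(\sigma-s)\big).$$
At $\sigma=s$ we have $p=\alpha s$ and
$$(p',p'',q,q')=(\alpha+c_1s,\ 2c_1+2c_2s,\ c_3s^2,\ 2c_3s+c_4s^2).$$
So the values of $J$ in (4.3) cover a ball of radius $cs^3$ about $(\alpha,i\alpha,0,0)$. A polynomial of degree at most $d$ bounded by $Cs^k$ on that ball has coefficients $O(s^{k-3d})$. ∎

### 4.3. A non-extension result

**Theorem 4.4.** Let $3\le m\le n-2$, and let $M_0\subset X^n$ be a closed connected oriented $m$-submanifold. There is an immersed closed connected oriented submanifold $S$ homologous to $M_0$, with connected regular part and with singular set $\Sigma$ consisting of two $(m-2)$-tori, such that:

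1. for some smooth metric, $S$ is minimizing among real currents near each point of $\Sigma$;
2. for no smooth metric is $S$ minimizing near $\Sigma$ among integral currents.

In particular, $S$ is homologically minimizing for no smooth metric on $X$, whatever the class $[M_0]$ is.

**Proof.** *Step 1: the construction.* Let $g'$ be any metric near $\{0\}\times\mathbb T$ in $\mathbb C^2\times\mathbb T$. Write the minimal surface system for a graph $y=u(x)$ independent of $t$, and multiply it by the determinant of the induced metric. For each $t$ it takes the form

$$E_t=\sum_{i,j=1}^2a_t^{ij}(z,Du)\,u_{ij}+b_t(z,Du)=0.\tag{4.4}$$

The $a_t^{ij}$ are scalars. All coefficients are smooth in $z$ and polynomial in $Du$, with degrees bounded in terms of $m$ alone. Write the $g_0$-minimal surface system in the same way as $E_*=\sum a_*^{ij}u_{ij}+b_*=0$, where $(a_*^{ij})$ is the adjugate of $I+Du^{T}Du$. Then

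$$E=a_*^{22}E_t-a_t^{22}E_*\tag{4.5}$$

does not involve $u_{22}$. It is a polynomial in $Ju$ of degree at most some $d=d(m)\ge1$.

Apply Lemma 4.3 with this $d$ and $k_0=6d+3$. Let $\Gamma$ be the sum of the resulting graphs and the two coordinate axes. Take a small ball whose boundary the discs cross transversally, and in which they meet only at $0$. Double the ball together with the discs, as in [Sm]. This gives finitely many 2-spheres in $S^4$ meeting only at two points. Remove another point to place them in $\mathbb R^4$.

Embed $\mathbb R^4\times\mathbb T\times\mathbb R^{n-m-2}$ as a tubular neighborhood of a torus in a coordinate ball near $M_0$ and disjoint from it. The products of our spheres with $\mathbb T\times\{0\}$ are null-homologous. Since the codimension is at least two, we can join them to one another and to $M_0$ by disjoint embedded tubes, respecting orientations. The result is $S$.

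Near $\Sigma$, use the product of $g_0$ with the flat metrics. Lemma 4.2, together with projection along $\mathbb R^{n-m-2}$, proves (1).

*Step 2: any minimizing metric is rigid to second order.* Suppose $S$ is minimizing near $\Sigma$ for some metric. Let $g'$ be its restriction to $\mathbb C^2\times\mathbb T\times\{0\}$ near one singular torus. Every sheet of $\Gamma\times\mathbb T$ is then $g'$-minimal.

Let $\gamma_t$ be the metric on $\mathbb C^2$ obtained by taking the quotient of $g'$ by the $\mathbb T$-directions and multiplying by $|\partial_{t_1}\wedge\dots\wedge\partial_{t_{m-2}}|_{g'}$. For a surface $Y\subset\mathbb C^2$,

$$\operatorname{vol}_{g'}(Y\times\mathbb T)=\int_Y\mathcal I,\qquad\mathcal I(z,\xi)=\int_{\mathbb T}|\xi|_{\gamma_t(z)}\,dt.\tag{4.6}$$

The matrix $(a_t^{ij})$ is a positive multiple of the $x$-block of the inverse induced metric. It is thus a positive multiple of the adjugate of the metric that $\gamma_t$ induces on the graph plane of $Du$.

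Apply Lemma 4.3 to (4.5), and read off the coefficients of $u_{11}$ and $u_{12}$. With $l=3d+3$, for each fixed $Du$ we get
$$a_*^{22}a_t^{1j}-a_t^{22}a_*^{1j}=O(s^l)\quad\text{at }z=(s,\alpha s),\qquad j=1,2.$$
So on each graph plane, $\gamma_t$ is proportional to the Euclidean metric up to $O(s^l)$. These are linear conditions on $\gamma_t$, and their common kernel consists of the multiples of the Euclidean metric. Hence the trace-free part of $\gamma_t$ is $O(s^l)$.

By rotating $x$, this holds along a dense set of rays. The trace-free part therefore vanishes to order $l$ at $0$. Integrating in $t$ gives
$$\mathcal I(z,\xi)=e^{f(z)}|\xi|_{g_0}+O(|z|^l)$$
for unit $\xi$, with smooth $f$ and smooth remainder.

Our graphs are both $\mathcal I$-stationary and $g_0$-minimal. Comparing the Euler–Lagrange equations shows that the normal part of $\nabla f$ is $O(|z|^{l-1})$ along them. That is,
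$$\nabla_yf-Du\,\nabla_xf=O(|x|^{l-1}).$$
A second application of Lemma 4.3 gives $\nabla f=O(|z|^2)$. Consequently, for some $c>0$,

$$\mathcal I(z,\xi)=c(1-|z|^2)|\xi|+O(|z|^3),\tag{4.7}$$

again with smooth remainder.

*Step 3: a better competitor.* We replace the two axes by the neck $xy=\epsilon^2$, the classical competitor for a pair of planes (compare [Mo]). Fix a small $r_0$, and a cutoff $\eta(r)$ equal to $1$ for $r\le r_0/2$ and to $0$ near $r_0$. Replace the disc $\{r=|x|\le r_0\}$ in the $x$-axis by the graph
$$u=\eta(r)\epsilon^2/x,\qquad\epsilon\le r\le r_0,$$
and do the same for the $y$-axis. The two graphs join along $|x|=|y|=\epsilon$. The change is a boundary in the ball of radius $2r_0$.

By (4.7), the Lagrangian of $\mathcal I/c$ for graphs is $L_0+L_1$. Here $L_0$ is the $g_0$-area, and $L_1$ vanishes to third order in $(x,u)$. The function $u=0$ is stationary for both.

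For $L_0$, the region $r\ge r_0/2$ contributes a change $O(\epsilon^4)$. The rest contributes
$$2\pi\int_\epsilon^{r_0/2}\Big(1-r^2-\frac{\epsilon^4}{r^2}\Big)\Big(1+\frac{\epsilon^4}{r^4}\Big)r\,dr-2\pi\int_0^{r_0/2}(1-r^2)\,r\,dr=-4\pi\epsilon^4\log\frac1\epsilon+O(\epsilon^4).$$

For $L_1$, the deleted disc $r<\epsilon$ contributes $O(\epsilon^5)$. On the annulus, expand about $u=0$. By stationarity, the linear term is a boundary integral over $r=\epsilon$, of size $O(\epsilon^5)$. The remainder is bounded pointwise by
$$C\big(r|u|^2+r^2|u||Du|+r^3|Du|^2\big)\le C\epsilon^4/r,$$
which integrates to $O(\epsilon^4)$.

The same estimates hold for the other axis. Take the product with $\mathbb T$ and leave the other sheets unchanged. By (4.6), the mass of $S$ changes by at most
$$-8\pi c\,\epsilon^4\log\frac1\epsilon+O(\epsilon^4),$$
which is negative for small $\epsilon$. Since $r_0$ was arbitrarily small, this proves (2). ∎

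Thus, in codimension at least two, the pointwise criterion of Corollary 3.8 holds exactly when $m\le2$.

**Question.** Does it hold for hypersurfaces when $n\ge9$?
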